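# Borel–Le Roy summability of P(φ)₂ in every degree, with a cut-plane Borel transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eckmann, Magnen and Sénéor proved in 1975 that the weakly coupled $\lambda P(\phi)_2$ quantum field theory is Borel summable when $P$ has degree four. We prove Borel–Le Roy summability of order $k-1$ for every polynomial of degree $2k\ge4$ that is bounded below, with no ultraviolet or volume cutoff. The pressure and all Schwinger functions continue analytically, at small $|\lambda|$, to $|\arg\lambda|<(k+1)\pi/2-\varepsilon$. This angle is optimal. Consequently the Borel transforms are holomorphic in the plane cut along a negative half-line. The proof adapts the bounded coordinatewise contour deformations of Lionni and Rivasseau to infinitely many variables.

## 1. Introduction

### The model

Let $\phi$ be the Gaussian field on $\mathbb R^2$ with covariance $(1-\nabla^2)^{-1}$. Any other positive mass reduces to this one by scaling. Let $P$ be a real polynomial of degree $2k\ge4$ with positive leading coefficient. We may assume $P(0)=0$. Put $m=k-1$.

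For $a\in\mathbb Z^2$ let $\Delta_a=a+[0,1)^2$. For $\Lambda=[-L,L]^2\cap\mathbb Z^2$ set
$$V_a=\int_{\Delta_a}{:}P(\phi(y)){:}\,dy,\qquad V_\Lambda=\sum_{a\in\Lambda}V_a .$$
An *observable* is a smeared Wick power $O=\int g(y)\,{:}\phi(y)^l{:}\,dy$, with $l\ge1$ and $g$ a real Schwartz function. For $\lambda>0$ define:

* the pressure $\psi_\Lambda(\lambda)=|\Lambda|^{-1}\log \mathbb E\,e^{-\lambda V_\Lambda}$;
* the truncated Schwinger function $S_\Lambda(\lambda)$, which is the joint cumulant of observables $O_1,\dots,O_N$ under the probability measure with density proportional to $e^{-\lambda V_\Lambda}$.

Let $F_\Lambda$ be either function. Its infinite-volume perturbation series is $\sum\alpha_n\lambda^n$, where $\alpha_n=\lim_{L\to\infty}F_\Lambda^{(n)}(0+)/n!$ is the sum of the connected Feynman graphs of order $n$.

### Previously known results

Glimm, Jaffe and Spencer [GJS] constructed the infinite-volume theory at small coupling. The series is asymptotic [D], and in general it diverges [Ja].

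Eckmann, Magnen and Sénéor [EMS] bounded the $n$-th derivatives of the Schwinger functions by $C^{n+1}n!^k$ in every degree. They also extended the analyticity domain beyond the right half-disc. This gave Borel summability **in degree four only**. Degree $2k$ requires a domain of opening $(k-1)\pi$.

For degree four, Rivasseau and Wang [RW] obtained a cardioid of opening $2\pi$ for the free energy in a unit square. Rivasseau [R2] recently treated cumulants in that setting. The quartic model in three dimensions is also Borel summable [MS].

For higher degree there are summability or analyticity theorems for the anharmonic oscillator [GGS] and for zero-dimensional scalar, matrix and tensor integrals [LR0, LR, R1, KRS].

To my knowledge, the following two statements have remained unproved for the continuum theory.

1. **Summability in degree greater than four.** It is predicted by formal steepest-descent arguments [SSV], [SSS, §3].
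2. **Analyticity of the Borel transform in a cut plane, even in degree four.** This is the hypothesis behind conformal-mapping resummation [LZ, SSV]. Suslov [Su] argued for it by a uniform rotation of the field, which is legitimate in the presence of cutoffs.

### New results

We prove both statements. Arguments of $\lambda$ are taken on the Riemann surface of the logarithm.

**Theorem 1.** For every $\varepsilon\in(0,1)$ there is $\rho>0$, depending only on $P$ and $\varepsilon$, with the following property. For the pressure and for every truncated Schwinger function, $F=\lim_{L\to\infty}F_\Lambda$ exists on $(0,\rho)$ and extends holomorphically to
$$\Sigma=\{0<|\lambda|<\rho,\ |\arg\lambda|<(k+1)\pi/2-\varepsilon\}.$$
On $\Sigma$, for all $n\ge0$,
$$|F^{(n)}(\lambda)|\le C_F\,\rho^{-n}n!^k,\qquad \Big|F(\lambda)-\sum_{j<n}\alpha_j\lambda^j\Big|\le C_F\,\rho^{-n}n!^{m}|\lambda|^n. \tag{1}$$

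**Theorem 2.** The Borel–Le Roy transform
$$\mathcal B(u)=\sum_{n\ge0}\frac{\alpha_n}{(mn)!}\,u^n$$
has radius of convergence $R\in(0,\infty]$ and extends holomorphically to $\mathbb C\setminus(-\infty,-R]$. For $0<|\lambda|<\rho$ and $|\arg\lambda|\le\pi-\varepsilon$,
$$F(\lambda)=\int_0^\infty e^{-s}\,\mathcal B(\lambda s^m)\,ds,$$
and the integral converges absolutely.

Both theorems also hold for the untruncated Schwinger functions.

**Theorem 3 (sharpness).** For the pressure with $P(\phi)=\phi^{2k}$, one has $R<\infty$, and $-R$ is a singular point of $\mathcal B$. The conclusion of Theorem 1 is false for $\varepsilon=0$.

The identification of $F$ with its Borel sum is a weak-coupling statement. We do not determine $R$.

### The idea

Lionni and Rivasseau [LR] control higher-degree interactions by complex Gaussian integrals in which each coordinate runs along a contour $x\pm i\epsilon\tanh x$, at bounded distance from a line. On the line, a phase argument gives stability. The displacement is then estimated as a bounded perturbation. Their bounds deteriorate with the number of variables, because each contour costs a constant factor.

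We apply this mechanism directly to the wavelet coefficients of $\phi$, without introducing intermediate fields. A coefficient of scale $2^{-j}$ runs along a contour at bounded distance from a *rotated* line. The displacement is chosen so that the contour is real on $[-j-1,j+1]$. This has two effects.

* The product of the costs of all contours in a unit square is finite.
* The total displacement up to scale $2^{-n}$ is only polynomial in $n$, so Nelson's stability argument survives.

A cluster expansion then removes the volume cutoff. The use of wavelet-type coordinates in constructive field theory goes back to Battle and Federbush [BF].

## 2. Standard results used

Write $\|\cdot\|_p$ for the $L^p$ norm of the Gaussian measure.

**(T1) Gaussian estimates** [Jan, Si]. A Gaussian polynomial $H$ of degree at most $l$ satisfies $\|H\|_p\le(p-1)^{l/2}\|H\|_2$ for $p\ge2$. By Nelson's theorem, $e^{-V_\Lambda}\in L^p$ for all $p<\infty$.

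**(T2) Finner's inequality** [Fi]. Let $(\omega_b)$ be independent random elements. Let finitely many functions $H_\beta\ge0$ depend only on $(\omega_b)_{b\in A_\beta}$, with $A_\beta$ finite and nonempty. If $\sum_{\beta:\,b\in A_\beta}1/p_\beta\le1$ for every $b$, then $\mathbb E\prod H_\beta\le\prod\|H_\beta\|_{p_\beta}$.

**(T3) Polymer expansion** [KP], [FV, Ch. 5]. Consider countably many polymers $\Gamma$, each with a finite nonempty support. Two polymers are compatible if their supports are disjoint. Suppose weights $\bar z\ge0$ satisfy
$$\sum_{\Gamma:\,v\in\operatorname{supp}\Gamma}\bar z(\Gamma)\,e^{|\operatorname{supp}\Gamma|}\le1\quad\text{for every site }v. \tag{2}$$
For a tuple $X=(\Gamma_1,\dots,\Gamma_n)$ let $U(X)$ be its Ursell coefficient, including the factor $1/n!$. Then for every $v$,
$$\sum_{X:\ v\in\bigcup_i\operatorname{supp}\Gamma_i}|U(X)|\prod_i\bar z(\Gamma_i)\le1. \tag{3}$$
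For a finite family of polymers with activities $|z|\le\bar z$, the sum of $\prod z(\Gamma)$ over pairwise compatible sets equals $\exp\sum_XU(X)\prod_i z(\Gamma_i)$.

**(T4) Nevanlinna–Sokal theorem** [So]. Let $h$ be holomorphic in the disc $\operatorname{Re}(1/w)>1/r$, with
$$\Big|h(w)-\sum_{j<n}b_jw^j\Big|\le C^{n+1}n!\,|w|^n\quad\text{for all }n.$$
Then $b(t)=\sum b_jt^j/j!$ converges near $0$ and continues holomorphically to a neighbourhood of $[0,\infty)$. For $0<w<r$ one has $h(w)=\int_0^\infty e^{-s}b(ws)\,ds$, with absolute convergence.

Constants $C,c>0$ may change from line to line. They depend only on $P$, $\varepsilon$ and any indicated parameters. On $\mathbb Z^2$ we use the supremum norm.

## 3. Coordinates

Let $(h_i)_{i\in I}$ be the Haar basis of $L^2(\mathbb R^2)$ built on the unit squares. In $\Delta_b$, level $0$ consists of $1_{\Delta_b}$. Level $j\ge1$ consists of three mean-zero functions on each dyadic square of side $2^{1-j}$.

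Let $I_{b,j}$ index the functions of level $j$ in $\Delta_b$, so that $|I_{b,j}|\le4^j$. Write $j(i)$ for the level of $i$, and put $I_B=\bigcup_{b\in B,\,j\ge0}I_{b,j}$. The support of $h_i$ is a square with centre $y_i$ and side $\ell_i$, and $|h_i|\le1/\ell_i$.

The kernel of $(1-\nabla^2)^{-1/2}$ is $K(y)=e^{-|y|}/(2\pi|y|)$. Hence
$$\phi=\sum_ix_iu_i,\qquad u_i=K*h_i,$$
with independent standard Gaussians $x_i$. We have
$$|u_i(y)|\le C\,(1+|y-y_i|/\ell_i)^{-2}\,e^{-|y-y_i|/2}.$$
For $|y-y_i|\le2\ell_i$ this follows by integrating $1/|y|$. At larger distances and level $0$ it follows from the decay of $K$. At higher levels use $\int h_i=0$ and $|\nabla K(y)|\le C|y|^{-2}e^{-|y|/2}$.

Summing over the grid of centres, or integrating, gives
$$\sum_{i\in I_{b,j}}|u_i(y)|\le C(1+j)e^{-|a-b|/2}\quad(y\in\Delta_a),\qquad \|u_i\|_{L^q(\mathbb R^2)}\le C4^{-j(i)/q}\quad(q\ge2). \tag{4}$$

For $H\in L^2$ and finite $B\subset\mathbb Z^2$, define
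$$H^B=H^{B,\infty}=\mathbb E[H\mid x_i,\ i\in I_B],\qquad H^{B,n}=\mathbb E[H\mid x_i,\ i\in I_B,\ j(i)\le n].$$
For finite $D\subset\mathbb Z^2$, let $H_D$ be the part of the Hermite expansion of $H$ in which the squares whose variables occur are exactly those of $D$. This is the orthogonal Hoeffding decomposition. It satisfies $H^B=\sum_{D\subset B}H_D$, and $H_D=0$ if $|D|$ exceeds the degree of $H$.

For nonempty $D$ put
$$r(a,D)=\max_{b\in D}|a-b|,\qquad d(a,D)=\sum_{b\in D}|a-b|.$$

**Lemma 1.** Let $H=\int_{\Delta_a}g\,{:}\phi^l{:}$ with $|g|\le1$ and $l\ge1$. For $n\le n'\le\infty$ and $b\in\mathbb Z^2$,
$$\|H^{B,n'}-H^{B,n}\|_2\le C_le^{-c_ln},\qquad \sum_{D\ni b}\|H_D\|_2^2\le C_le^{-|a-b|/2}. \tag{5}$$

*Proof.* For $J\subset I$ let $G_J=\sum_{i\in J}u_i\otimes u_i$ and $M_J=\sum_{i\in J}|u_i|\otimes|u_i|$. Take $q=l+1$. By (4),
$$\|M_{I_{b,j}}\|_{L^q(\Delta_a^2)}\le C(1+j)\,4^{-j/q}e^{-|a-b|/2}.$$
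In particular $\|M_I\|_{L^q(\Delta_a^2)}\le C_l$.

Conditioning on $(x_i)_{i\in J}$ replaces ${:}\phi^l{:}$ by the Wick power of $\sum_{i\in J}x_iu_i$. Therefore
$$\|H-\mathbb E[H\mid x_i,\,i\in J]\|_2^2=l!\int_{\Delta_a^2}(g\otimes g)(G_I^l-G_J^l)\le l\cdot l!\int_{\Delta_a^2}M_I^{l-1}M_{I\setminus J}.$$
By Hölder's inequality this is at most $C_l\|M_{I\setminus J}\|_{L^q(\Delta_a^2)}$.

For the first bound, take $J=\{i:j(i)\le n\}$ and apply the contraction $H\mapsto H^{B,n'}$. For the second, take $J=I\setminus I_{\{b\}}$. ∎

Thus (5) holds for $V_a$, whose components we denote by $V_{a,D}$. In the setting of the lemma we also get $\|H_D\|_2\le C_le^{-r(a,D)/4}$, and only sets with $1\le|D|\le l$ contribute. Splitting a Schwartz function over unit squares then gives
$$\sum_D\|O_D\|_2<\infty\quad\text{for every observable }O. \tag{6}$$

## 4. The contours

Put $T_i=1+j(i)$. For $\zeta\in\mathbb C$ and real $x$, define
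$$\eta_i(x)=\operatorname{sgn}(x)\,(|x|-T_i)_+,\qquad \gamma_i(x)=x+(\zeta-1)\eta_i(x).$$
The curve $\gamma_i$ is real on $[-T_i,T_i]$, and $\gamma_i(x)-\zeta x$ is bounded. Write $\gamma$ for the coordinatewise map. The density of the complex Gaussian measure on $\gamma_i$, relative to the real one, is
$$w_i(x)=\gamma_i'(x)\,e^{(x^2-\gamma_i(x)^2)/2}.$$

Let $\delta=\varepsilon/(2k+1)$. Unless stated otherwise we take
$$|\theta|\le\frac\pi4-\delta,\qquad \zeta=\frac{e^{-i\theta}}{\sqrt{\cos2\theta}},\qquad \lambda\in\Sigma_\theta:=\Big\{0<|\lambda|<1,\ |\arg\lambda-2k\theta|<\frac\pi2-\delta\Big\}. \tag{7}$$
The sectors $\Sigma_\theta$ cover
$$\Sigma^*=\{0<|\lambda|<1,\ |\arg\lambda|<(k+1)\pi/2-\varepsilon\}.$$
All estimates below are uniform in (7).

**Lemma 2 (finite cost).** For finite $B$, the products $W_{B,n}=\prod_{i\in I_B,\,j(i)\le n}w_i(x_i)$ converge in every $L^p$, $p<\infty$, to a limit $W_B$ with $\|W_B\|_p\le C_p^{|B|}$. Moreover $|\eta_B|:=(\sum_{i\in I_B}\eta_i(x_i)^2)^{1/2}$ satisfies
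$$\big\||\eta_B|\big\|_p\le C(p+|B|)^{1/2}\qquad(p\ge1).$$

*Proof.* We have $\operatorname{Re}\zeta\ge1$ and $\operatorname{Re}\zeta^2=1$. For $|x|=T_i+s$ with $s>0$,
$$\operatorname{Re}\gamma_i(x)^2=T_i^2+2T_is\operatorname{Re}\zeta+s^2\ge x^2 .$$
So $|w_i|\le|\zeta|$, and $w_i=1$ on $(-T_i,T_i)$. The thresholds were chosen so that
$$\sum_{i\in I_B}e^{-T_i^2/2}\le|B|\sum_j4^je^{-(1+j)^2/2}\le C|B|.$$
Hence the number $\mathcal N$ of $i\in I_B$ with $|x_i|\ge T_i$ is almost surely finite, and
$$\mathbb E|\zeta|^{p\mathcal N}\le\prod_{i\in I_B}\big(1+2|\zeta|^pe^{-T_i^2/2}\big)\le C_p^{|B|}.$$
Dominated convergence proves the first claim.

Direct integration gives $\mathbb Ee^{\eta_i(x_i)^2/4}\le1+\sqrt2\,e^{-T_i^2/2}$. Thus $\mathbb Ee^{|\eta_B|^2/4}\le e^{C|B|}$, so $\mathbb P(|\eta_B|^2>4C|B|+s)\le e^{-s/4}$. This proves the second claim. ∎

Let $\mathcal P_l(B)$ be the $L^2$ closure of the real polynomials of degree at most $l$ in $(x_i)_{i\in I_B}$.

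**Lemma 3 (polynomials on the contour).** The map $H\mapsto\widetilde H=H\circ\gamma$ extends from polynomials to a linear map on $\mathcal P_l(B)$, with
$$\|\widetilde H\|_p\le C_l\,(p+|B|)^{l/2}\,\|H\|_2\qquad(p\ge1).$$

*Proof.* Let $H$ be a polynomial in finitely many variables. Let $|\nabla^jH|$ be the Euclidean norm of its array of $j$-th partial derivatives. Taylor's formula and the Cauchy–Schwarz inequality give
$$|H(\gamma(x))|\le\sum_{j\le l}\frac{|\zeta-1|^j}{j!}\,|\nabla^jH(x)|\,|\eta_B|^j .$$
If $H_{(n)}$ is the component of $H$ in the $n$-th Wiener chaos, then
$$\mathbb E|\nabla^jH|^2=\sum_{n=j}^l\frac{n!}{(n-j)!}\|H_{(n)}\|_2^2\le l!\,\|H\|_2^2.$$
Minkowski's inequality and (T1) yield $\||\nabla^jH|\|_{2p}\le C_l\,p^{(l-j)/2}\|H\|_2$. Now apply Hölder's inequality and Lemma 2, and extend by continuity. ∎

The function $\widetilde H$ depends only on the variables in $I_B$, and it does not change when $B$ is enlarged. We write $\widetilde V_a^{B,n}$ and $\widetilde V_{a,D}$ for the images of $V_a^{B,n}$ and $V_{a,D}$.

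**Lemma 4 (stability).**

(a) Let $\lambda,\zeta$ be any complex numbers with $\operatorname{Re}(\lambda\zeta^{2k})\ge\sigma|\lambda|$ and $|\zeta|\le1/\sigma$, where $\sigma>0$. For all real $x$ and finite $n$,
$$\operatorname{Re}\big(\lambda V_a^{B,n}(\gamma(x))\big)\ge-C_\sigma|\lambda|(1+n)^{6k}.$$

(b) Under (7), for all $n\le\infty$ and $p\ge1$,
$$\big\|e^{-\lambda\widetilde V_a^{B,n}}\big\|_p\le\exp\big(C\log^{6k}(2+p+|B|)\big).$$

*Proof.* (a) Fix $y\in\Delta_a$. On the contour, the cutoff field at $y$ equals $X+\zeta Y$, where
$$X=\sum_i\big(x_i-\eta_i(x_i)\big)u_i(y),\qquad Y=\sum_i\eta_i(x_i)u_i(y).$$
The sums run over $i\in I_B$ with $j(i)\le n$. Both $X$ and $Y$ are real.

Since $|x_i-\eta_i(x_i)|\le T_i$, (4) gives $|X|\le M:=C(1+n)^3$, where we take $C\ge1$. The Wick constant $\sum_iu_i(y)^2$ is at most $M^2$. Let $p_{2k}>0$ be the leading coefficient of $P$. Expanding the Wick polynomial in powers of $Y$ gives
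$$\operatorname{Re}\big(\lambda\,{:}P{:}(X+\zeta Y)\big)\ge|\lambda|\Big(\sigma p_{2k}Y^{2k}-C_\sigma\sum_{l<2k}M^{2k-l}|Y|^l\Big)\ge-C_\sigma'|\lambda|M^{2k}.$$
Integrate over $y\in\Delta_a$.

(b) We follow Nelson's argument. Put $\chi=-\operatorname{Re}(\lambda\widetilde V_a^{B,n})$ and $L_j=1+C(1+j)^{6k}$, with the constant from (a). For $j\ge n$ the event $\{\chi>L_j\}$ is empty. For $j<n$ it implies $|\widetilde V_a^{B,n}-\widetilde V_a^{B,j}|>1$. Lemmas 1 and 3 therefore give
$$\mathbb P(\chi>L_j)\le\big(C(q+|B|)^ke^{-cj}\big)^q\qquad(q\ge1).$$

Take $q=e^{cj/(2k)}$. Let $j_0=\lceil C'\log(2+p+|B|)\rceil$ with $C'$ large. For $j\ge j_0$ we have $q\ge|B|$, the bracket is at most $e^{-1}$, and $q\ge pL_{j+1}+j$. Hence
$$\mathbb Ee^{p\chi}\le e^{pL_{j_0}}+\sum_{j\ge j_0}e^{pL_{j+1}}\,\mathbb P(\chi>L_j)\le e^{pL_{j_0}}+\sum_{j\ge j_0}e^{-j}.$$
Take $p$-th roots. ∎

**Lemma 5 (analytic continuation).** Let $B$ be finite and $Q_1,\dots,Q_s\in\mathcal P_l(B)$. Let $H=\sum_aV_a^{B_a}$ be a finite sum with $B_a\subset B$. Then $\mathbb E[Q_1\cdots Q_se^{-\lambda H}]$ extends holomorphically from $(0,1)$ to $\Sigma^*$. On $\Sigma_\theta$ the extension equals
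$$\mathbb E\big[W_B\,\widetilde Q_1\cdots\widetilde Q_s\,e^{-\lambda\widetilde H}\big]. \tag{8}$$
This expression may be differentiated in $\lambda$ under the expectation.

*Proof.* Fix $n<\infty$, let $J=\{i\in I_B:j(i)\le n\}$, and put $Q^{(n)}=\prod_\nu Q_\nu^{B,n}$. Regard $\zeta$ as a free variable and define
$$\mathcal I_n(\lambda,\zeta)=\int_{\mathbb R^J}Q^{(n)}(\gamma(x))\,e^{-\lambda H^{B,n}(\gamma(x))}\prod_{i\in J}\frac{\gamma_i'(x_i)\,e^{-\gamma_i(x_i)^2/2}}{\sqrt{2\pi}}\,dx_i$$
on the domain
$$\Omega=\{(\lambda,\zeta):\ \lambda,\zeta\ne0,\ |\arg\zeta|<\pi/4,\ |\arg\lambda+2k\arg\zeta|<\pi/2\}.$$
This domain is convex in $(\log\lambda,\log\zeta)$.

On compact subsets of $\Omega$, the factor $e^{-\lambda H^{B,n}(\gamma(x))}$ is bounded by Lemma 4(a), and $\operatorname{Re}\gamma_i(x)^2\ge cx^2$. So $\mathcal I_n$ is jointly holomorphic on $\Omega$.

For real $\zeta>0$, each $\gamma_i$ is an increasing piecewise linear bijection of $\mathbb R$. A change of variables gives $\mathcal I_n(\lambda,\zeta)=\mathcal I_n(\lambda,1)$ when $|\arg\lambda|<\pi/2$. By the identity theorem, $\partial_\zeta\mathcal I_n=0$ on all of $\Omega$. The slices of $\Omega$ at fixed $\lambda$ are connected. Thus $\mathcal I_n$ is a holomorphic function of $\lambda$ alone.

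On $\Sigma_\theta$ we may evaluate it at the $\zeta$ of (7). This gives (8) with every factor cut off at level $n$. As $n\to\infty$, each factor converges in every $L^p$, uniformly on $\Sigma_\theta$. This follows from Lemmas 2, 3 and 4(b), together with
$$|e^{-\lambda v}-e^{-\lambda v'}|\le|v-v'|\,\big(|e^{-\lambda v}|+|e^{-\lambda v'}|\big)\qquad(|\lambda|\le1).$$
So $\mathcal I_n$ converges on $\Sigma^*$ to a holomorphic function given by (8). For $\theta=0$, (8) is the original expectation.

Finally, the integrand in (8) is holomorphic in $\lambda$ and bounded in $L^1$ on $\Sigma_\theta$. Cauchy's formula and Fubini's theorem justify differentiation. ∎

## 5. The cluster expansion

### 5.1 Polymers

Fix observables $O_1,\dots,O_N$, with $N=0$ for the pressure. For $\lambda>0$, $t\in\mathbb C^N$ and finite $\Lambda'\subset\mathbb Z^2$, put
$$Z_{\Lambda,\Lambda'}(\lambda,t)=\mathbb E\Big[\prod_{\nu=1}^N(1+t_\nu O_\nu^{\Lambda'})\prod_{a\in\Lambda}e^{-\lambda V_a^{\Lambda'}}\Big].$$

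A *site* is an element of the disjoint union $\mathbb Z^2\sqcup\{1,\dots,N\}$. A *bond* is a pair $\beta=(v,A)$, where the *root* $v$ is a site and $A\subset\mathbb Z^2$ is finite and nonempty. Its support is $\{v\}\cup A$, and $|\beta|$ is the size of the support. Define
$$f_{(a,A)}=\sum_{B\subset A}(-1)^{|A\setminus B|}e^{-\lambda V_a^B},\qquad f_{(\nu,A)}=t_\nu\,(O_\nu)_A .$$
Each function depends only on the variables in $I_A$. Since $V_a$ and $O_\nu$ have mean zero, Möbius inversion gives
$$e^{-\lambda V_a^{\Lambda'}}=1+\sum_{\emptyset\ne A\subset\Lambda'}f_{(a,A)},\qquad 1+t_\nu O_\nu^{\Lambda'}=1+\sum_{\emptyset\ne A\subset\Lambda'}f_{(\nu,A)} .$$

A *polymer* $\Gamma$ is a finite nonempty set of bonds with distinct roots that is connected through overlaps of supports. Its support is the union of those supports. Its activity is $z(\Gamma)=\mathbb E\prod_{\beta\in\Gamma}f_\beta$.

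Expand the product defining $Z_{\Lambda,\Lambda'}$ and use independence. The result is the sum of $\prod z(\Gamma)$ over sets of polymers with disjoint supports. The allowed polymers are the finitely many whose lattice roots lie in $\Lambda$ and whose sets $A$ lie in $\Lambda'$.

By Lemma 5, each activity extends holomorphically to $\Sigma^*$. On $\Sigma_\theta$,
$$z(\Gamma)=\mathbb E\Big[W_B\prod_{\beta\in\Gamma}\widetilde f_\beta\Big],\qquad B=\bigcup_{(v,A)\in\Gamma}A. \tag{9}$$
Here $\widetilde f_\beta$ is obtained by putting a tilde on each $V_a^{B'}$ or $(O_\nu)_A$ occurring in $f_\beta$.

### 5.2 Estimates on bonds

Let $\rho\le1/2$, to be fixed later. We control all derivatives at once through
$$[f](\lambda)=\sum_{n\ge0}\frac{\rho^n}{n!^k}\,|f^{(n)}(\lambda)| .$$
Leibniz's rule gives $[f_1f_2]\le[f_1][f_2]$. For $|\lambda|<\rho$ and $v\in\mathbb C$,
$$[\lambda]\le2\rho,\qquad [e^{-\lambda v}]\le|e^{-\lambda v}|\exp\big(k(\rho|v|)^{1/k}\big). \tag{10}$$
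The second bound uses $\sum_ns^n/n!^k\le(\sum_ns^{n/k}/n!)^k$.

Set $p(a,A)=2\,(2r(a,A)+1)^{4k+4}$. Consider a finite set of bonds $(a,A)$ with lattice roots, such that **either** the roots are distinct **or** all $|A|\le2k$. For given $b$ and $r$, at most $(2r+1)^{4k+2}$ of these bonds have $b\in A$ and $r(a,A)=r$. Since $\sum_{r\ge0}(2r+1)^{-2}<2$, (T2) applies and gives
$$\mathbb E\prod H_{a,A}\le\prod\|H_{a,A}\|_{p(a,A)} \tag{11}$$
whenever $H_{a,A}\ge0$ depends only on the variables in $I_A$.

**Lemma 6.** Let $\Xi_a=\sum_D|\widetilde V_{a,D}|^{1/k}$. There is $\tau>0$ such that, for every finite $\mathcal R\subset\mathbb Z^2$,
$$\mathbb E\exp\Big(\tau\sum_{a\in\mathcal R}\Xi_a\Big)\le e^{|\mathcal R|}.$$

*Proof.* Only sets with $1\le|D|\le2k$ contribute. By Lemmas 1 and 3, $\|\widetilde V_{a,D}\|_j\le Cj^ke^{-r(a,D)/4}$ for integers $j\ge1$. Hence
$$\mathbb E|\widetilde V_{a,D}|^{j/k}\le(j\sigma_{a,D})^j,\qquad \sigma_{a,D}:=Ce^{-r(a,D)/(4k)}.$$
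Both $\sup_Dp(a,D)\sigma_{a,D}$ and $\sum_D\sigma_{a,D}$ are finite and independent of $a$. Choose $\tau$ so that $e\tau p(a,D)\sigma_{a,D}\le1/2$ for all $D$, and $2e\tau\sum_D\sigma_{a,D}\le1$.

Expand the exponential and use $j^j\le e^jj!$. With $p=p(a,D)$ this gives
$$\big\|\exp(\tau|\widetilde V_{a,D}|^{1/k})\big\|_p\le(1+2e\tau p\,\sigma_{a,D})^{1/p}\le e^{2e\tau\sigma_{a,D}}.$$
Apply (11) to finite sets of pairs $(a,D)$, and then monotone convergence. ∎

**Lemma 7.** For $\lambda\in\Sigma_\theta$ with $|\lambda|<\rho$,
$$[\widetilde f_{(a,A)}]\le2\rho\,\exp(k\rho^{1/k}\Xi_a)\,\Psi_{a,A}.$$
Here $\Psi_{a,A}\ge0$ does not depend on $\rho$, and involves only the variables in $I_A$. For every $M\ge1$,
$$M^{|A|}\,\|\Psi_{a,A}\|_{4p(a,A)}\le C_M\,e^{-d(a,A)/(16k)}. \tag{12}$$

*Proof.* For $s\in[0,1]^A$ put
$$V(s)=\sum_{D\subset A}\Big(\prod_{b\in D}s_b\Big)V_{a,D},\qquad \partial_D=\prod_{b\in D}\frac{\partial}{\partial s_b}.$$
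The function $V(s)$ is affine in each $s_b$, and its corner values are the $V_a^B$ with $B\subset A$. The fundamental theorem of calculus gives
$$\widetilde f_{(a,A)}=\int\partial_Ae^{-\lambda\widetilde V(s)}\,ds=\int e^{-\lambda\widetilde V(s)}\sum_{\mathcal Q}\prod_{D\in\mathcal Q}\big(-\lambda\,\partial_D\widetilde V(s)\big)\,ds,$$
where $\mathcal Q$ runs over the set partitions of $A$. Every term contains at least one factor $\lambda$, and $|\widetilde V(s)|^{1/k}\le\Xi_a$. So (10) gives the first claim, with
$$\Psi_{a,A}=\int|e^{-\lambda\widetilde V(s)}|\sum_{\mathcal Q}\prod_{D\in\mathcal Q}|\partial_D\widetilde V(s)|\,ds .$$

Write $n=|A|$, $r=r(a,A)$, $d=d(a,A)$ and $q=4p(a,A)$. Both $n$ and $q$ are bounded by polynomials in $r$. Since $\widetilde V(s)$ is a convex combination of its corner values, convexity and Lemma 4(b) give
$$\|e^{-\lambda\widetilde V(s)}\|_{2q}\le\exp\big(C\log^{6k}(2+r)\big).$$

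If $|D|>2k$, then $\partial_DV(s)=0$. Otherwise, orthogonality and (5) give
$$\|\partial_DV(s)\|_2\le\Big(\sum_{D'\supset D}\|V_{a,D'}\|_2^2\Big)^{1/2}\le Ce^{-r(a,D)/4}\le Ce^{-d(a,D)/(8k)}.$$
By Lemma 3, $\|\partial_D\widetilde V(s)\|_{2qn}\le C(3qn)^ke^{-d(a,D)/(8k)}$.

There are at most $n^n$ partitions. Each has at most $n$ blocks and satisfies $\sum_{D\in\mathcal Q}d(a,D)=d$. Hölder's inequality therefore gives
$$M^n\|\Psi_{a,A}\|_q\le\exp\Big(C\log^{6k}(2+r)+C_M\,n\log(2+r)-\frac d{8k}\Big).$$

Finally, $r\le d$. Counting separately the points of $A$ within and beyond distance $h$ from $a$ gives $n\le(2h+1)^2+d/h$. With $h=(1+d)^{1/3}$ we get $n\le C(1+d)^{2/3}$. The positive terms in the exponent are thus at most $C_M'+d/(16k)$, which proves (12). ∎

### 5.3 Convergence

Let $\mathfrak A$ be the Banach algebra of holomorphic functions on $\Sigma\times\{t:|t_\nu|<t_*\}$ with finite norm $\|f\|_{\mathfrak A}=\sup_{\lambda,t}[f]$.

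**Proposition 8.** There are $\rho>0$, depending only on $P$ and $\varepsilon$, and $t_*>0$, depending also on the observables, such that $\bar z(\Gamma)=\|z(\Gamma)\|_{\mathfrak A}$ satisfies (2).

*Proof.* **Step 1: a product bound.** Require $4k\rho^{1/k}\le\tau$. Given $\lambda\in\Sigma$, choose $\theta$ with $\lambda\in\Sigma_\theta$. By (9),
$$[z(\Gamma)]\le\mathbb E\Big(|W_B|\prod_{\beta\in\Gamma}[\widetilde f_\beta]\Big).$$
Let $\mathcal R$ be the set of lattice roots of $\Gamma$. Insert Lemma 7 and apply Hölder's inequality with four exponents equal to $4$. The four factors are bounded as follows.

* By Lemma 2, $\|W_B\|_4\le\prod_{(v,A)\in\Gamma}C^{|A|}$.
* By Lemma 6, $\|\exp(k\rho^{1/k}\sum_{a\in\mathcal R}\Xi_a)\|_4\le e^{|\mathcal R|}$.
* By (11) and distinctness of the roots, $\|\prod\Psi_{a,A}\|_4\le\prod\|\Psi_{a,A}\|_{4p(a,A)}$.
* There are at most $N$ observable bonds. By Hölder's inequality and Lemma 3, their product has $L^4$ norm at most $\prod C_Ot_*\|(O_\nu)_A\|_2$.

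Here $C_O$ depends on $N$ and on the degrees of the observables. It can absorb factors $C^{|A|}$, because $(O_\nu)_A=0$ when $|A|$ exceeds the degree.

Using (12), we obtain $\bar z(\Gamma)\le\prod_{\beta\in\Gamma}\kappa_\beta$, where
$$\kappa_{(a,A)}\,e^{2|(a,A)|}\le C\rho\,e^{-d(a,A)/(16k)},\qquad \kappa_{(\nu,A)}\,e^{2|(\nu,A)|}\le C_O\,t_*\|(O_\nu)_A\|_2 .$$

**Step 2: summing over one bond.** If $v$ lies in the support of $(a,A)$, then $d(a,A)\ge|a-v|$. So the sum of the first bound over all such bonds is at most
$$C\rho\sum_{a\in\mathbb Z^2}e^{-|a-v|/(32k)}\prod_{b\in\mathbb Z^2}\big(1+e^{-|b|/(32k)}\big)\le C'\rho .$$
Fix $\rho$ so that also $C'\rho\le1/2$. By (6), we can then fix $t_*$ so that all observable bonds together contribute at most $1/2$. Thus
$$\sum_{\beta:\,v\in\operatorname{supp}\beta}\kappa_\beta\,e^{2|\beta|}\le1\quad\text{for every site }v. \tag{13}$$

**Step 3: summing over polymers.** Let $s_n$ be the supremum over $v$ of $\sum_\Gamma\prod_{\beta\in\Gamma}\kappa_\beta e^{|\beta|}$, where $\Gamma$ has at most $n$ bonds and contains $v$ in its support. Then $s_0=0$.

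From a polymer with at most $n+1$ bonds, remove a bond $\beta$ containing $v$. The rest splits into polymers with disjoint supports, each meeting $\operatorname{supp}\beta$. They can therefore be assigned to distinct sites of $\operatorname{supp}\beta$. Hence
$$s_{n+1}\le\sup_v\sum_{\beta:\,v\in\operatorname{supp}\beta}\kappa_\beta\,e^{|\beta|}(1+s_n)^{|\beta|}.$$
By (13) and induction, $s_n\le1$ for all $n$. Since $|\operatorname{supp}\Gamma|\le\sum_{\beta\in\Gamma}|\beta|$, this proves (2). ∎

## 6. Proofs of the theorems

### Proof of Theorem 1

For a tuple $X$ of polymers put $\Phi(X)=U(X)\prod_iz(\Gamma_i)\in\mathfrak A$. Let $\mathcal R(X)$ be its set of lattice roots. By Proposition 8 and (3), the sum of $\|\Phi(X)\|_{\mathfrak A}$ over tuples whose support contains a given site is at most $1$.

Take real $\lambda\in(0,\rho)$, apply (T3) to $Z_{\Lambda,\Lambda'}$, and let $\Lambda'\uparrow\mathbb Z^2$. The martingales $V_\Lambda^{\Lambda'}$ and $O_\nu^{\Lambda'}$ converge in every $L^p$. By Jensen's inequality and (T1),
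$$\|e^{-\lambda V_\Lambda^{\Lambda'}}\|_p\le\|e^{-\lambda V_\Lambda}\|_p<\infty.$$
We may therefore pass to the limit on both sides:
$$\mathbb E\Big[\prod_\nu(1+t_\nu O_\nu)\,e^{-\lambda V_\Lambda}\Big]=\exp\sum_{X:\ \mathcal R(X)\subset\Lambda}\Phi(X). \tag{14}$$

*Schwinger functions.* Apply $\partial_{t_1}\cdots\partial_{t_N}$ at $t=0$ to the logarithm of (14). The left side gives $S_\Lambda$, because $1+t_\nu O_\nu$ and $e^{t_\nu O_\nu}$ agree to first order in $t_\nu$.

On the right, only tuples containing the observable site $1$ contribute. Their norms sum to at most $1$. By Cauchy's estimate in $t$, $S_\Lambda$ extends to $\Sigma$ and converges in the norm $\sup_\lambda[\,\cdot\,]$ as $L\to\infty$. The limit has norm at most $t_*^{-N}$.

*Pressure.* Take $N=0$. The activities are invariant under $\mathbb Z^2$, so
$$\psi_\Lambda=\sum_{X:\ 0\in\mathcal R(X)}\frac{\Phi(X)}{|\mathcal R(X)|}\cdot\frac{|\{a\in\Lambda:\ a+\mathcal R(X)\subset\Lambda\}|}{|\Lambda|}.$$
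The last factor lies in $[0,1]$ and tends to $1$. Thus $\psi_\Lambda$ converges in $\mathfrak A$ to a function of norm at most $1$.

In both cases $\sup_\Sigma[F]<\infty$, which gives the first bound in (1). Each derivative of $F_\Lambda$ converges uniformly on $\Sigma$. So we may interchange $L\to\infty$ with $\lambda\downarrow0$, and obtain $F^{(n)}(0+)=n!\,\alpha_n$.

Since $F^{(n+1)}$ is bounded, $F^{(n)}$ has the same limit along every ray of $\Sigma$. Taylor's formula along a ray gives the second bound in (1).

Untruncated Schwinger functions are polynomials in truncated ones. They satisfy the same conclusions because $[\,\cdot\,]$ is submultiplicative. ∎

### Proof of Theorem 2

Since $n!^m\le(mn)!$, (1) gives $R\ge\rho$. Fix $|\omega|\le\pi-\varepsilon$ and put
$$h(w)=F(e^{i\omega}w^m)\qquad\text{on the disc }\operatorname{Re}(1/w)>\rho^{-1/m}.$$
On this disc $|w|^m<\rho$ and
$$|\omega+m\arg w|<\pi-\varepsilon+m\pi/2=(k+1)\pi/2-\varepsilon.$$
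So $h$ is holomorphic there. Its asymptotic series is $\sum_n\alpha_ne^{in\omega}w^{mn}$.

Let $m(n-1)<j\le mn$. By (1), the remainder after the powers of $w$ below $j$ is at most
$$C_F\,\rho^{-n}(mn)!\,|w|^{mn}\le C^{j+1}j!\,|w|^j,$$
with $C$ depending on $F$. Here we used $|w|<1$ and $(mn)!\le j!\,(j+m)^m$.

Thus (T4) applies, and the Borel transform of $h$ is $\mathcal B(e^{i\omega}t^m)$. This proves the integral formula on the ray $\arg\lambda=\omega$. It also shows that $\mathcal B$ continues analytically along the whole ray $\arg u=\omega$.

The coefficients of $\mathcal B$ do not depend on $\varepsilon$. So $\mathcal B$ continues along every ray with $|\omega|<\pi$. Radial continuations of a power series form a single holomorphic function on its Mittag-Leffler star. That star therefore contains $\mathbb C\setminus(-\infty,-R]$. ∎

### Proof of Theorem 3

Let $P=\phi^{2k}$ and let $F$ be the pressure. By Wick's theorem, $(-1)^nn!\,\alpha_n$ is a sum over the connected pairings of the legs of $n$ labelled $2k$-valent vertices, with no self-contractions. Each term is an integral per unit volume of a product of $kn$ covariances.

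The covariance is positive, and it is at least some $c>0$ between points of the same unit square. Restricting all vertices to a common square shows that each pairing contributes at least $c^{kn}$.

At each vertex, label the legs as $k$ incoming and $k$ outgoing. For $n\ge2$, choose $k$ cyclic permutations $\sigma_1,\dots,\sigma_k$ of the vertices. Join the $j$-th outgoing leg of each vertex $v$ to the $j$-th incoming leg of $\sigma_j(v)$. This produces $(n-1)!^k$ distinct admissible pairings. Since $(mn)!\le m^{mn}n!^m$,
$$\frac{(-1)^n\alpha_n}{(mn)!}\ge\frac{c^{kn}(n-1)!^k}{n!\,(mn)!}\ge\frac{c^{kn}}{n^k\,m^{mn}} .$$
Hence $R<\infty$. The series $\mathcal B(-u)$ has nonnegative coefficients, so $-R$ is singular by Pringsheim's theorem.

If the conclusion of Theorem 1 held with $\varepsilon=0$, the proof of Theorem 2 would apply with $\omega=\pi$. It would continue $\mathcal B$ through $-R$, a contradiction. ∎
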